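\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\uv}{\underline{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\dist}{dist}

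\begin{document}

\title{Higher order isoperimetric inequalities in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 52A39, 52A40, 53C42}
\keywords{Alexandrov-Fenchel inequalities, Convex cones, Warped products, Hessian equations}

\begin{abstract}
In every convex cone of $\R^{n+1}$ and for every $1\leq k\leq n-1$, spherical sectors are shown to be the only convex bodies of given volume which minimise the total $k$-th mean curvature of the free boundary. Neither symmetry nor regularity is required of the cone or of the body, and the cone may be replaced by any closed convex set whose recession cone has interior points. Sharp inequalities of all orders follow for invariant hypersurfaces in a class of curved warped products. The proof rests on an obstacle problem for a Hessian operator on the sphere of normals.
\end{abstract}
\maketitle

\section{Introduction}
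Our subject is the inequality
\begin{equation}\label{Iso}
\int_{\Sigma}H_{k}\geq |\cS_{0}|^{\frac{k+1}{n+1}}\big((n+1)|K|\big)^{\frac{n-k}{n+1}},\qquad 1\leq k\leq n-1,
\end{equation}
in the cone $C$ with warped product metric
\[
\bar g=dr^{2}+r^{2}\sigma
\]
over an arbitrary convex domain $\cS_{0}$ of the round sphere $(\bbS^{n},\sigma)$, $n\geq 2$. Here $K\subset C$ is a convex body, i.e.\ a compact convex set with interior points,
\[
\Sigma=\overline{\del K\cap\inter C}
\]
is its free boundary and $H_{k}$ is the normalised $k$-th mean curvature. The slices $\{r=\mathrm{const}\}$ give equality. We admit the following, more general, containers.

\begin{assum}\label{A-C}
$C\subset\R^{n+1}$ is closed and convex, and its recession cone $C_{\infty}=\{\xi\colon C+\xi\subset C\}$ has interior points. With the closed unit ball $B$ we put
\[
W=C_{\infty}\cap B,\qquad \cS_{0}=C_{\infty}\cap\bbS^{n}.
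\]
\end{assum}

The left hand side of \eqref{Iso} has its classical meaning in the next situation, which the main theorem will not require.

\begin{assum}\label{A-S}
$\Sigma$ is a smooth hypersurface with boundary $\del\Sigma=\Sigma\cap\del C$, the wall $\del C$ is smooth near $\del\Sigma$, and the outward normals $\nu$ of $\Sigma$ and $\mu$ of $\del C$ satisfy $\ip{\nu}{\mu}=0$ along $\del\Sigma$.
\end{assum}

For a general convex body $K\subset C$ let $\Nor K$ be the set of pairs $(x,p)$, where $p$ is an outward unit normal of $K$ at $x\in\del K$. We call such a pair {\it free}, if $x+tp\in C$ for some $t>0$, and define
\[
\cM_{k}(K;C)=\Theta_{n-k}\big(K,\{(x,p)\in\Nor K\colon (x,p)\text{ is free}\}\big),
\]
where $\Theta_{n-k}$ is the usual support measure, cf.\ \eqref{Steiner}. Under Assumption~\ref{A-S} this number is $\int_{\Sigma}H_{k}$, see Lemma~\ref{Smooth}. With $V$ denoting the mixed volume and square brackets denoting repetition, the main result reads as follows.

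\begin{thm}\label{Main}
Let $C$ satisfy Assumption~\ref{A-C}, let $K\subset C$ be a convex body and $1\leq k\leq n-1$.
\begin{enumerate}[(i)]
\item There holds
\begin{equation}\label{Main-1}
\cM_{k}(K;C)\geq (n+1)V(K[n-k],W[k+1]).
\end{equation}
\item Consequently
\begin{equation}\label{Main-2}
\cM_{k}(K;C)\geq (n+1)|W|^{\frac{k+1}{n+1}}|K|^{\frac{n-k}{n+1}},
\end{equation}
with equality if and only if $C=x_{0}+C_{\infty}$ and $K=x_{0}+rW$ for some $x_{0}\in\R^{n+1}$ and $r>0$.
\end{enumerate}
\end{thm}

Since $|\cS_{0}|=(n+1)|W|$, this contains \eqref{Iso}. The freedom in the choice of $C$ also gives access to curved ambient spaces.

\begin{cor}\label{Warped}
Let $C=C_{\infty}$ and $K$ satisfy Assumptions~\ref{A-C} and \ref{A-S}. Let $\rho\colon C\to[0,\infty)$, $\rho\not\equiv0$, be continuous, concave and $1$-homogeneous, and suppose that $\rho$ is smooth near $\Sigma$ with $\del_{\nu}\rho\geq0$ on $\Sigma$. For $m\geq1$ consider the Riemannian cone
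\[
N=(\inter C\times\bbS^{m},\,dx^{2}+\rho^{2}\sigma_{\bbS^{m}})
\]
of dimension $d=n+m+1$, and let $\tilde\Sigma,\tilde K,\tilde W\subset N$ be the preimages of $\Sigma,K,W$. Then
\[
\int_{\tilde\Sigma}H_{k}\geq d\,|\tilde W|^{\frac{k+1}{d}}|\tilde K|^{\frac{d-k-1}{d}},\qquad 1\leq k\leq d-2,
\]
with equality for the slices.
\end{cor}

For $k=n-1$ the volume can be replaced by the area.

\begin{cor}\label{Area}
Let $C=C_{\infty}$ and $K$ satisfy Assumptions~\ref{A-C} and \ref{A-S}, and let $0\in K\setminus\Sigma$. Then
\[
\int_{\Sigma}H_{n-1}\geq|\cS_{0}|^{\frac{n-1}{n}}|\Sigma|^{\frac1n}.
\]
\end{cor}

The scope and the limits of these statements deserve some comments.

\begin{rem}
\begin{enumerate}[(i)]
\item For $k=0$, \eqref{Iso} is the isoperimetric inequality of Lions/Pacella \cite{LP}, and for $k=n$ it expresses that the Gauss image of $\Sigma$ contains $\cS_{0}$. The case $k=1$ is of Minkowski type. The essentially new range is $2\leq k\leq n-1$.
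\item For $k=0,1$ there are analogues in manifolds of non-negative Ricci curvature \cite{Br,BFM}, with $|\cS_{0}|$ the area of the cross-section at infinity. For $k=2$ this fails. The convex orbits $\{r=\mathrm{const}\}$ of the Eguchi-Hanson space with bolt at $r=1$ give the ratio $(1-r^{-4})^{1/4}(1+r^{-4}/3)$ between the two sides of \eqref{Iso}, which tends to zero as $r\to1$.
\item The theorem falls short of a complete Alexandrov-Fenchel theory in cones. Convexity of $K$ is used in an essential way, so $k$-convex hypersurfaces are not covered, and neither are cones over arbitrary Riemannian fibres. Apart from Corollary~\ref{Area}, we do not compare $\int_{\Sigma}H_{k}$ with the area or with other curvature integrals.
\end{enumerate}
\end{rem}

Inequalities like \eqref{Iso} are the principal application of inverse curvature flows. Guan/Li \cite{GL} obtained the quermassintegral inequalities for starshaped $k$-convex domains in this way, and Brendle/Hung/Wang \cite{BHW} a Minkowski inequality in the anti-de Sitter-Schwarzschild manifold. With such applications in view, Scheuer \cite{Sch} showed that the flows themselves need no symmetry of the fibre of a warped product. In convex cones the inverse mean curvature flow was studied by Marquardt \cite{Ma} and applied to the total mean curvature by Cruz \cite{Cr}.

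For the higher mean curvatures, however, the sharp inequalities known to me all concern highly symmetric ambient spaces. The table lists some representative results.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Ambient space & $k\leq1$ & $2\leq k\leq n-1$\\ \hline
Space forms & \multicolumn{2}{c|}{\cite{GL,LWZ,Schn,WZ}}\\ \hline
Half-space, ball & \multicolumn{2}{c|}{\cite{HWYZ,MWWX,SWX}}\\ \hline
General convex cones & \cite{CRS,Cr,LP} & Theorem~\ref{Main}\\ \hline
$\mathrm{Rc}\geq0$ & \cite{BFM,Br} & false for $k=2$, $n=3$\\ \hline
\end{tabular}
\end{center}
\medskip

The difficulty is the following. If the wall is not umbilical, the conormal of $\Sigma$ need not be a principal direction. For $k\geq2$, integration by parts against the Newton tensor of $\Sigma$ then leaves a boundary term without a sign. The classical theory of mixed volumes does not apply directly either, because the mixed area measure of $K$ and $W$ may charge the normals along the edge $\del\Sigma$, which do not contribute to $\int_{\Sigma}H_{k}$.

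We replace the support function of $W$ by a larger function $w$, which is linear on every normal cone of $K$. In general $w$ is not convex. We then push $w$ down to a function which is admissible for a Hessian operator determined by $K$. The linearity of $w$ forces the Hessian measure of this function to vanish, in the limit, on the normals of the edge. The idea of constructing such envelopes by exponential penalisation comes from K\"ahler geometry. It is due to Berman \cite{Be}, and to Lu/Nguyen \cite{LN} for Hessian operators. Our a priori estimates use the techniques of Chou/Wang \cite{CW} and B.~Guan \cite{Gu}, and the use of $W$ as a Wulff shape goes back to \cite{LP,CRS}.

Section~\ref{Prelim} recalls what we need about convex bodies and curvature functions. The envelope is constructed in Section~\ref{Env}, and the inequalities are deduced in Section~\ref{Ineq}.

\section{Preliminaries}\label{Prelim}

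\subsection{Notation and conventions}
Our reference for convex bodies is \cite{Schn}. The support function of $K$ is $h_{K}$, and functions on $\bbS^{n}$ are identified with their $1$-homogeneous extensions. A body is of class $C^{\infty}_{+}$, if its boundary is smooth with positive principal curvatures. Such bodies are dense in the Hausdorff metric.

The support measures are defined by the local Steiner formula: for Borel sets $E\subset\Nor K$,
\begin{equation}\label{Steiner}
|\{x+sp\colon (x,p)\in E,\ 0<s\leq t\}|=\sum_{k=0}^{n}\binom nk\frac{t^{k+1}}{k+1}\Theta_{n-k}(K,E).
\end{equation}
We use the following classical facts.
\begin{enumerate}[(a)]
\item The measures $\Theta_{j}(K,\cdot)$ on $\R^{n+1}\times\bbS^{n}$ are weakly continuous in $K$, and for Borel sets $D\subset\R^{n+1}$
\begin{equation}\label{Parallel}
\Theta_{j}(K+tB,D\times\bbS^{n})=\sum_{l=0}^{j}\binom jl t^{l}\,\Theta_{j-l}(K,\{x+tp\in D\}),
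\end{equation}
cf.\ \cite[Sec.~4.2]{Schn}.
\item If $p$ is not a sum of $k+2$ linearly independent normal vectors at one boundary point of $K$, then $\Theta_{n-k}(K,\R^{n+1}\times U)>0$ for every neighbourhood $U$ of $p$, cf.\ \cite[Thm.~4.5.3]{Schn}.
\item For convex bodies $K,W$ the sequence $V_{j}=V(K[j],W[n+1-j])$ is log-concave. If it is geometric, then $K$ and $W$ are homothetic, cf.\ \cite[Thm.~7.2.1, Thm.~7.3.1]{Schn}.
\end{enumerate}

\begin{lemma}\label{Smooth}
Under Assumption~\ref{A-S} there holds $\cM_{k}(K;C)=\int_{\Sigma}H_{k}$.
\end{lemma}

\begin{proof}
Near a point $x\in\del K\setminus\Sigma$ the sets $K$ and $C$ coincide, so no normal at $x$ is free. At $x\in\del\Sigma$ the normals are $a\nu+b\mu$ with $a,b\geq0$, and a free one must have $b=0$. At the other points of $\Sigma$ the only normal is $\nu$, and it is free. Hence the volume in \eqref{Steiner}, with $E$ the set of free pairs, is $\int_{\Sigma}\int_{0}^{t}\prod_{i}(1+s\kappa_{i})\,ds$, where the $\kappa_{i}$ are the principal curvatures.
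\end{proof}

\subsection{Curvature functions}
Let $a$ be a symmetric bilinear form on an $n$-dimensional space with inner product $g$. We write $s_{l}(a)$ for the elementary symmetric polynomials of its eigenvalues $\la_{1}\geq\dots\geq\la_{n}$, $H_{l}=s_{l}/\binom nl$, and $T_{l}=\del s_{l+1}/\del a$ for the Newton tensors. Quantities with negative index are zero. The cone
\[
\Gamma_{k}=\{a\colon s_{1}(a)>0,\dots,s_{k}(a)>0\}
\]
is convex and invariant under addition of non-negative forms. On $\Gamma_{k}$ the tensors $T_{0},\dots,T_{k-1}$ are positive definite, and $F=H_{k}^{1/k}$ is concave with $F_{|\del\Gamma_{k}}=0$. In a frame diagonalising $a$ we have $0<F^{11}\leq\dots\leq F^{nn}$, $\cF:=\sum_{i}F^{ii}\geq1$ and, for symmetric $(\eta_{ij})$,
\begin{equation}\label{Concave}
-F^{ij,rs}\eta_{ij}\eta_{rs}\geq2\sum_{\la_{i}<\la_{1}}\frac{F^{ii}-F^{11}}{\la_{1}-\la_{i}}\eta_{1i}^{2},
\end{equation}
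see \cite{CNS} and \cite[Ch.~2]{Ge}.

In any orthonormal frame let $a'$ be the restriction of $a$ to $e_{1}^{\perp}$ and $b=(a_{1i})_{i\geq2}$. Since $s_{l}(a')=T_{l}(a)(e_{1},e_{1})$,
\begin{equation}\label{Restrict}
a\in\Gamma_{k}\quad\Rightarrow\quad a'\in\Gamma_{k-1}.
\end{equation}
Expansion along the first row and column gives, for $\gamma\in\R$,
\begin{equation}\label{Block}
\det\begin{pmatrix}\gamma+ta_{11}&tb^{T}\\ tb&I+ta'\end{pmatrix}
=\sum_{l}t^{l}\big(\gamma s_{l}(a')+a_{11}s_{l-1}(a')-T_{l-2}(a')(b,b)\big).
\end{equation}
Take $\gamma=1$ and $l=k-1$. If $a\in\Gamma_{k}$ and $a_{11}\leq0$, we find $s_{k-1}(a)\leq s_{k-1}(a')$. The trace of $T_{k-1}(a)$ is $(n-k+1)s_{k-1}(a)$, and thus
\begin{equation}\label{Negative}
a\in\Gamma_{k},\quad a_{11}\leq0\quad\Rightarrow\quad F^{11}\geq\tfrac1n\cF.
\end{equation}

\subsection{Mixed volumes of admissible functions}
For $v\in C^{\infty}(\bbS^{n})$ put
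\[
A_{v}=\hat\n^{2}v+v\sigma,
\]
where $\hat\n$ is the connection of $\sigma$. Let $Q$ be the mixed discriminant with respect to $\sigma$, i.e.\ the polarisation of $\det_{\sigma}$. The multilinear form
\begin{equation}\label{Mixed}
V(v_{0},\dots,v_{n})=\frac1{n+1}\int_{\bbS^{n}}v_{0}\,Q(A_{v_{1}},\dots,A_{v_{n}})
\end{equation}
is symmetric and equals the mixed volume on support functions \cite[Sec.~5.3]{Schn}.

Fix $1\leq k\leq n-1$ and $h\in C^{\infty}(\bbS^{n})$ with $g:=A_{h}>0$. A form $a$ is {\it $h$-admissible}, if it lies in $\Gamma_{k}$ with respect to $g$. A function $v$ is $h$-admissible, if $A_{v}$ is so at every point. We put
\[
S_{h}(a)=Q(a[k],g[n-k])=(\det\nolimits_{\sigma}g)\,H_{k}(a),
\]
where $H_{k}$ is computed with respect to $g$. Let $S^{+}_{h}(a)=S_{h}(a)$ for $h$-admissible $a$ and $S_{h}^{+}(a)=0$ otherwise. The function $S^{+}_{h}$ is continuous and non-decreasing.

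\begin{lemma}\label{Mono}
If $v_{0}\leq v_{1}$ are $h$-admissible, then
\[
\int_{\bbS^{n}}v_{0}S_{h}(A_{v_{0}})\leq\int_{\bbS^{n}}v_{1}S_{h}(A_{v_{1}}),\qquad
\int_{\bbS^{n}}S_{h}(A_{v_{0}})\leq\int_{\bbS^{n}}S_{h}(A_{v_{1}}).
\]
\end{lemma}

\begin{proof}
The functions $v_{t}=(1-t)v_{0}+tv_{1}$ are $h$-admissible. By the symmetry of \eqref{Mixed} and $A_{1}=\sigma$, the derivatives of the two integrals along $v_{t}$ are
\[
(k+1)\int(v_{1}-v_{0})S_{h}(A_{v_{t}})\quad\text{and}\quad\int(v_{1}-v_{0})\,k\,Q(\sigma,A_{v_{t}}[k-1],g[n-k]).
\]
Both are non-negative, since $kQ(\sigma,\dots)$ is the derivative of $S_{h}$ at $A_{v_{t}}$ in the direction $\sigma>0$.
\end{proof}

\section{Admissible envelopes}\label{Env}
In this section $h$ is fixed and we prove the following.

\begin{prop}\label{Envelope}
Let $\uv<w$ be smooth functions on $\bbS^{n}$ with $A_{\uv}>0$. For every $\e>0$ there exists a smooth $h$-admissible function $v$ with
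\[
\uv<v<w\qquad\text{and}\qquad S_{h}(A_{v})\leq S^{+}_{h}(A_{w})+\e.
\]
\end{prop}

\subsection{Barriers}
Choose a smooth function $\psi$ with $S^{+}_{h}(A_{w})<\psi\leq S^{+}_{h}(A_{w})+\e$, and $\tau>0$ with $v_{0}:=\uv+\tau<w$. For $\beta>0$ and $0\leq t\leq1$ put
\[
q_{0}=S_{h}(A_{v_{0}})e^{-\beta v_{0}},\qquad q_{1}=\psi e^{-\beta w},\qquad q_{t}=(1-t)q_{0}+tq_{1}.
\]
We fix $\beta$ so large that for all $t\in[0,1]$ and $s\geq0$
\begin{equation}\label{Beta}
q_{1}\leq q_{t}\leq q_{0},\qquad q_{0}e^{\beta\uv}<S_{h}(A_{\uv}),\qquad S_{h}^{+}(A_{w}+s\sigma)<\psi e^{\beta s}.
\end{equation}
The last condition can be met, because $S^{+}_{h}(A_{w}+s\sigma)\leq S^{+}_{h}(A_{w})+c(s+s^{k})$ and $\psi>0$. By a {\it solution} we mean a smooth $h$-admissible function $v$ with
\begin{equation}\label{PDE}
S_{h}(A_{v})=q_{t}e^{\beta v},\qquad v\geq\uv.
\end{equation}

\begin{lemma}\label{C0}
Every solution satisfies $\uv<v<w$.
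\end{lemma}

\begin{proof}
At a point with $v=\uv$ we would have $A_{v}\geq A_{\uv}$ and hence $S_{h}(A_{\uv})\leq q_{0}e^{\beta\uv}$. If $s=\max(v-w)\geq0$, then at a maximal point $A_{v}\leq A_{w}+s\sigma$ and hence
\[
\psi e^{\beta s}=q_{1}e^{\beta v}\leq S_{h}(A_{v})\leq S_{h}^{+}(A_{w}+s\sigma).
\]
Both conclusions contradict \eqref{Beta}.
\end{proof}

\subsection{Gradient estimates}
For the rest of this section, norms, frames and covariant derivatives refer to the metric $g=A_{h}$, and derivative indices follow a semicolon. Generic constants may depend on $h,w,\uv,\psi,\tau$ and $\beta$, but not on $t$ or on the solution. With the difference tensor $E$ of the two connections we have
\[
a_{ij}:=(A_{v})_{ij}=v_{;ij}+E^{l}_{ij}v_{;l}+v\sigma_{ij},
\]
and \eqref{PDE} becomes
\begin{equation}\label{PDE-2}
F(a)=f(\cdot,v):=\big(q_{t}e^{\beta v}/\det\nolimits_{\sigma}g\big)^{1/k}.
\end{equation}
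By Lemma~\ref{C0}, $f$ is bounded between positive constants. Define
\[
\cL z=F^{ij}(z_{;ij}+E_{ij}^{l}z_{;l}).
\]
Choose $\theta>0$ with $A_{\uv}\geq\theta g$. From $F^{ij}a_{ij}=f$ and $v\geq\uv$ we get
\begin{equation}\label{Lv}
|\cL v|\leq c\cF,\qquad \cL(\uv-v)\geq\theta\cF-f.
\end{equation}
Differentiating \eqref{PDE-2} once and using the Ricci identity gives
\begin{equation}\label{Lgrad}
\cL\big(\tfrac12|\n v|^{2}\big)\geq F^{ij}g^{lm}v_{;il}v_{;jm}-c(1+|\n v|^{2})\cF.
\end{equation}

\begin{lemma}\label{C1}
Every solution satisfies $|\n v|\leq c$.
\end{lemma}

\begin{proof}
Let $\eta(v)=-\frac13\log(\max w+1-v)$, so that $\eta''=3\eta'^{2}$ and $c^{-1}\leq\eta'\leq c$. Consider a maximal point of
\[
z=\log|\n v|+\eta(v).
\]
We may assume that $|\n v|\geq1$ there, and we choose an orthonormal frame with $\n v=|\n v|e_{1}$. From $\n z=0$ we obtain $v_{;11}=-\eta'|\n v|^{2}$. Thus $a_{11}<0$ if $|\n v|$ is large, and \eqref{Negative} applies. By \eqref{Lv} and \eqref{Lgrad},
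\[
0\geq\cL z\geq(\eta''-2\eta'^{2})F^{11}|\n v|^{2}-c\cF\geq\Big(\frac{\eta'^{2}}{n}|\n v|^{2}-c\Big)\cF.
\]
This bounds $z$ and therefore $|\n v|$.
\end{proof}

\subsection{Second order estimates}

\begin{lemma}\label{C2}
Every solution satisfies $|a|\leq c$.
\end{lemma}

\begin{proof}
Since $s_{1}(a)>0$, we have $|\la_{i}|\leq n\la_{1}$. For $0<\alpha\leq1\leq\Lambda$ consider a maximal point of
\[
z=\log\la_{1}+\eta,\qquad\eta=\frac{\alpha}{2}|\n v|^{2}+\Lambda(\uv-v).
\]
Until they are fixed, $\alpha$ and $\Lambda$ do not enter the generic constants. Assume $\la_{1}\geq1$. Choose an orthonormal frame diagonalising $a$ and extend it by radial parallel transport. Then we may replace $\la_{1}$ by $a_{11}$ in $z$, and
\begin{equation}\label{Crit}
a_{11;i}=-\la_{1}\eta_{;i},\qquad\eta_{;i}^{2}\leq c\alpha^{2}\la_{i}^{2}+c\Lambda^{2}.
\end{equation}
The Ricci identities and Lemma~\ref{C1} give
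\begin{align*}
a_{1i;1}&=a_{11;i}+O(\la_{1}),\\
a_{11;ii}+E_{ii}^{l}a_{11;l}&=a_{ii;11}+E^{l}_{11}a_{ii;l}+O(\la_{1}).
\end{align*}
We multiply the second relation by $F^{ii}$ and insert \eqref{PDE-2}, differentiated once and twice. The result is
\begin{equation}\label{C2-1}
0\geq\cL z\geq-\la_{1}^{-1}F^{ij,rs}a_{ij;1}a_{rs;1}-\sum_{i}F^{ii}\eta_{;i}^{2}-c\cF+\cL\eta.
\end{equation}

Let $J=\{i\colon\la_{i}\geq-\la_{1}/3\}$. Due to \eqref{Concave}, \eqref{Crit} and the elementary inequality $\frac32x^{2}\geq y^{2}-3(x-y)^{2}$,
\begin{align*}
-\la_{1}^{-1}F^{ij,rs}a_{ij;1}a_{rs;1}&\geq\frac{3}{2\la_{1}^{2}}\sum_{i\in J}(F^{ii}-F^{11})a_{1i;1}^{2}\\
&\geq\sum_{i\in J}(F^{ii}-F^{11})\eta_{;i}^{2}-c\cF.
\end{align*}
Put $P=\sum_{i}F^{ii}\la_{i}^{2}$. Since $F^{11}\leq F^{ii}$, and $\la_{i}^{2}\geq\la_{1}^{2}/9$ for $i\notin J$, the remaining gradient terms satisfy
\[
F^{11}\sum_{i\in J}\eta_{;i}^{2}+\sum_{i\notin J}F^{ii}\eta_{;i}^{2}\leq c(\alpha^{2}+\Lambda^{2}\la_{1}^{-2})P.
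\]
Furthermore, \eqref{Lv} and \eqref{Lgrad} imply $\cL\eta\geq\frac\alpha2P-c\cF+\Lambda(\theta\cF-f)$. Hence \eqref{C2-1} yields
\[
0\geq\Big(\frac\alpha2-c\alpha^{2}-c\Lambda^{2}\la_{1}^{-2}\Big)P+(\Lambda\theta-c)\cF-\Lambda f.
\]
Fix $\alpha$ small and $\Lambda$ large. Then either $\la_{1}\leq c$ or $P+\cF\leq c$.

In the second case we are done if $k=1$, since then $P=|a|^{2}/n$. If $k\geq2$, we use $\cF=H_{k-1}f^{1-k}$ and the Newton-Maclaurin inequality $H_{1}H_{k}^{k-2}\leq H_{k-1}^{k-1}$ to bound $H_{1}$. Finally $|a|\leq nH_{1}$, because $s_{2}(a)>0$. So $z$ is bounded in all cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Envelope}]
Let $I$ be the set of $t\in[0,1]$ for which \eqref{PDE} has a solution. The function $v_{0}$ shows that $0\in I$. By the three lemmata, $a$ ranges in a compact subset of $\Gamma_{k}$. The Evans-Krylov and Schauder estimates \cite[Ch.~6, Ch.~17]{GT} bound all derivatives of $v$, so $I$ is closed.

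The linearisation of \eqref{PDE-2} at a solution is
\[
\mathcal{P}\zeta=F^{ij}(A_{\zeta})_{ij}-f_{v}\zeta.
\]
Since $F$ is concave and $f$ is convex in $v$, \eqref{Beta} gives
\[
\mathcal{P}(v-\uv)\leq f(\cdot,v)-F(A_{\uv})-f_{v}(\cdot,v)(v-\uv)\leq f(\cdot,\uv)-F(A_{\uv})<0.
\]
Thus $\mathcal{P}$ has a positive strict supersolution. By the maximum principle it is injective, and having index zero it is invertible. As $v>\uv$, the implicit function theorem shows that $I$ is open. The solution for $t=1$ satisfies $S_{h}(A_{v})=\psi e^{\beta(v-w)}\leq\psi$.
\end{proof}

\section{Geometric inequalities}\label{Ineq}

\subsection{Intersections of smooth bodies}

\begin{prop}\label{Edge}
Let $L$, $M$ and $W'$ be bodies of class $C^{\infty}_{+}$, such that $K=L\cap M$ has interior points. Denote by $\nu$ and $\mu$ the outward normals of $L$ and $M$, and suppose:
\begin{enumerate}[(i)]
\item Along $Z=\del L\cap\del M$ the two boundaries are transversal and $\ip\nu\mu\geq0$.
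\item $W'\subset\inter B$, and $h_{W'}(\mu)<0$ on $\del M\cap L$.
\end{enumerate}
Then
\[
(n+1)V(K[n-k],W'[k+1])\leq\int_{\del L\cap M}H_{k}.
\]
\end{prop}

\begin{proof}
{\bf Step 1: The obstacle.} The body $K$ is strictly convex. Hence $h=h_{K}$ is of class $C^{1}$, and the Euclidean gradient of $h$ at $p$ is the unique point $x(p)\in\del K$ with normal $p$. The sphere is the union of the compact sets
\begin{gather*}
\omega_{0}=\nu(\del L\cap M),\qquad\omega_{2}=\mu(\del M\cap L),\\
\omega_{1}=\{\alpha\nu(x)+\alpha'\mu(x)\in\bbS^{n}\colon x\in Z,\ \alpha,\alpha'\geq0\},
\end{gather*}
which overlap only in the hypersurfaces $\nu(Z)$ and $\mu(Z)$.

The map $(x,\alpha,\alpha')\mapsto\alpha\nu(x)+\alpha'\mu(x)$, with $(\alpha,\alpha')\neq0$, is injective. Its differential is invertible, because $\nu$ and $\mu$ span $(T_{x}Z)^{\perp}$ and $\alpha\,d\nu+\alpha'd\mu$ is positive definite on $T_{x}Z$. So it is a diffeomorphism onto the cone over $\omega_{1}$, up to the boundary. In particular $h$ is smooth on each $\omega_{j}$ and thus of class $C^{1,1}$. In the interior of $\omega_{1}$ the form $A_{h}=dx$ has rank $n-1$. Its kernel is spanned by the unit tangent $e_{1}$ of the arc from $\nu(x)$ to $\mu(x)$.

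Define a continuous function by
\[
w=1\ \text{ on }\omega_{0},\qquad w(\alpha\nu+\alpha'\mu)=\alpha\ \text{ on }\omega_{1},\qquad w=0\ \text{ on }\omega_{2}.
\]
By (i) we have $0\leq w\leq1$, and by (ii) and sublinearity we have $h_{W'}<w$. The function $w$ is smooth on $\omega_{1}$ and linear on each normal cone, whence
\begin{equation}\label{Linear}
A_{w}(e_{1},e_{1})=0\qquad\text{in }\inter\omega_{1}.
\end{equation}

{\bf Step 2: Regularisation.} Let $0<\delta<1/2$. Choose a smooth non-decreasing function $\chi$ on $[0,1]$, constant near $0$, with $\chi(s)\geq s$ everywhere and $\chi(s)=s$ for $s\geq\delta$. Then $\chi(w)$ has bounded second derivatives off $\nu(Z)$, and along $\nu(Z)$ it is touched from above by the constant $1$. Hence $\chi(w)$ is semiconcave.

We mollify $\chi(w)$ and $h+1/i$ by averaging over rotations, with smooth probability densities on $SO(n+1)$ whose supports shrink to the identity as $i\to\infty$. The resulting smooth functions $w_{i}$ and $h_{i}$ converge uniformly to $\chi(w)$ and $h$, and locally smoothly in the interior of each $\omega_{j}$. For large $i$ they satisfy
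\[
h_{W'}<w_{i},\qquad0\leq w_{i}\leq1,\qquad A_{w_{i}}\leq c\sigma,\qquad0<A_{h_{i}}\leq c\sigma,
\]
with $c$ independent of $i$. Consequently the functions
\[
\psi_{i}:=S^{+}_{h_{i}}(A_{w_{i}})\leq S_{h_{i}}(c\sigma)
\]
are uniformly bounded.

{\bf Step 3: The edge carries no mass.} We claim that $\psi_{i}(p)\to0$ at every $p\in\inter\omega_{1}$ with $w(p)>\delta$. It suffices to consider a subsequence along which $A_{w_{i}}(p)$ is $h_{i}$-admissible. Along this subsequence
\[
0\leq\psi_{i}(p)\to Q(A_{w}[k],A_{h}[n-k]).
\]
Complete $e_{1}$ to a basis of $T_{p}\bbS^{n}$, in which $A_{h}=\mathrm{diag}(0,1,\dots,1)$. Let $a'$ and $b$ be the corresponding blocks of $A_{w}$. We apply \eqref{Restrict} to $A_{w_{i}}$, the metric $A_{h_{i}}$ and the hyperplane spanned by $e_{2},\dots,e_{n}$. On this hyperplane $A_{h_{i}}$ converges to the identity matrix, so $a'\in\overline{\Gamma}_{k-1}$ and $T_{k-2}(a')\geq0$.

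Up to a positive factor, $Q(A_{w}[k],A_{h}[n-k])$ is the coefficient of $t^{k}$ in $\det(A_{h}+tA_{w})$. By \eqref{Block} with $\gamma=0$ and by \eqref{Linear}, this coefficient equals
\[
-T_{k-2}(a')(b,b)\leq0.
\]
This proves the claim.

In $\inter\omega_{0}$ we have $A_{w}=\sigma$, and the eigenvalues of $A_{h}$ are the principal radii of $\del L$. Dominated convergence and a change of variables by the Gauss map give
\begin{equation}\label{Limit}
\lim_{i\to\infty}\int_{\{w>2\delta\}}\psi_{i}=\int_{\omega_{0}}Q(\sigma[k],A_{h}[n-k])=\int_{\del L\cap M}H_{k}.
\end{equation}

{\bf Step 4: Conclusion.} Proposition~\ref{Envelope} provides $h_{i}$-admissible functions $v_{i}$ with
\[
h_{W'}<v_{i}<w_{i}\leq1,\qquad S_{h_{i}}(A_{v_{i}})\leq\psi_{i}+1/i.
\]
For large $i$ we have $w_{i}\leq3\delta$ on $\{w\leq2\delta\}$. We apply the first inequality of Lemma~\ref{Mono} to $h_{W'}\leq v_{i}$ and the second one to $v_{i}\leq1$:
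\begin{align*}
(n+1)V(h_{i}[n-k],h_{W'}[k+1])&\leq\int_{\bbS^{n}}v_{i}S_{h_{i}}(A_{v_{i}})\\
&\leq\int_{\{w>2\delta\}}(\psi_{i}+1/i)+3\delta\int_{\bbS^{n}}S_{h_{i}}(\sigma).
\end{align*}
The last integral converges to $(n+1)V(K[n-k],B[k+1])$, which does not depend on $\delta$. Let $i\to\infty$, use \eqref{Limit}, and then let $\delta\to0$.
\end{proof}

\subsection{General bodies and the case of equality}

\begin{proof}[Proof of Theorem~\ref{Main}]
(i) Fix $0<t<1$, a body $W'\subset\inter W$ of class $C_{+}^{\infty}$, and $R$ with $K+4B\subset RB$. Put $C_{R}=C\cap RB$ and choose bodies $K_{i}$, $M_{i}$ of class $C^{\infty}_{+}$ with
\[
K\subset K_{i}\subset K+\tfrac1{2i}B,\qquad C_{R}+\tfrac1iB\subset M_{i}\subset C_{R}+\tfrac2iB.
\]
Then $K_{i}\subset\inter M_{i}$, so $\dist(\cdot,K_{i})$ is smooth on $\del M_{i}$. By Sard's theorem it has regular values $t_{i}\to t$. Let $L_{i}=K_{i}+t_{i}B$.

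We check the hypotheses of Proposition~\ref{Edge} for $L_{i}$, $M_{i}$ and $W'$. The boundaries are transversal by the choice of $t_{i}$. At a common boundary point $y$ we have $y-t_{i}\nu\in K_{i}\subset M_{i}$, whence $\ip\nu\mu\geq0$. Now let $y\in\del M_{i}\cap L_{i}$ and pick $y'\in C$ with $|y-y'|\leq2/i$. For large $i$ there holds $y'+W\subset C_{R}\subset M_{i}$, and thus $h_{W}(\mu(y))\leq2/i$. Since $W'\subset\inter W$, we obtain $h_{W'}(\mu)<0$ on $\del M_{i}\cap L_{i}$ for large $i$.

As $K\subset L_{i}\cap M_{i}$, the proposition and the monotonicity of mixed volumes imply
\[
(n+1)V(K[n-k],W'[k+1])\leq\Theta_{n-k}(L_{i},M_{i}\times\bbS^{n}).
\]
We have $L_{i}\to K+tB$ and $M_{i}\subset C+\frac2iB$, where $C$ is closed. By weak continuity and \eqref{Parallel}, the upper limit of the right hand side is at most
\[
\Theta_{n-k}(K+tB,C\times\bbS^{n})\leq\cM_{k}(K;C)+c(K)t.
\]
Letting $t\to0$ and $W'\to W$ proves \eqref{Main-1}.

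(ii) Inequality \eqref{Main-2} follows from \eqref{Main-1} and the log-concavity in fact (c).

Suppose $C=C_{\infty}$ and $K=W$. There are no free normals at points with $|x|<1$. At $x\in\cS_{0}$ every normal has the form $p=\alpha x+y$, where $\alpha\geq0$ and $y\perp x$ lies in the normal cone of $C$ at $x$. If $p$ is free, then $|y|^{2}=\ip py\leq0$. So the free pairs are exactly the $(x,x)$ with $x\in\cS_{0}$, and \eqref{Steiner} gives $\cM_{k}=|\cS_{0}|$. This is equality in \eqref{Main-2}.

Conversely, suppose that equality holds. Then the sequence in fact (c) is geometric, so after a translation and a dilation $K=W$. In particular $0\in C$ and $C_{\infty}\subset C$. Assume $C\neq C_{\infty}$. The connected set $\inter C$ then meets $\del C_{\infty}$, and hence contains a point $x\neq0$ of $\del C_{\infty}$ at which $C_{\infty}$ has a unique outward unit normal $\mu$. All positive multiples of $x$ lie in $\inter C$, so we may take $|x|=1$.

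The vector $p_{0}=(x+\mu)/\sqrt2$ is normal to $W$ only at $x$, where the normal cone is two-dimensional. Let $U$ be a small neighbourhood of $p_{0}$, disjoint from $\cS_{0}$. Every pair in $\Nor W$ with normal in $U$ has its base point in $\inter C$ and is therefore free. The pairs $(x',x')$, $x'\in\cS_{0}$, are free as well. Since $k\geq1$, fact (b) gives
\[
\cM_{k}(W;C)\geq|\cS_{0}|+\Theta_{n-k}(W,\R^{n+1}\times U)>|\cS_{0}|,
\]
a contradiction.
\end{proof}

\subsection{Warped products and area}

\begin{proof}[Proof of Corollary~\ref{Warped}]
For $\delta,\e>0$ put $\rho_{\delta}=\rho+\delta$ and consider the convex sets
\[
\hat C=\{(x,z)\in C\times\R^{m}\colon|z|\leq\e\rho_{\delta}(x)\},\qquad\hat K=\{(x,z)\in\hat C\colon x\in K\}
\]
in $\R^{d}$. The recession cone of $\hat C$ is $\{x\in C,\ |z|\leq\e\rho(x)\}$. Let $\hat W$ be its unit sector and $b_{m}$ the volume of the unit ball of $\R^{m}$. Then, as $\e\to0$,
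\begin{equation}\label{Volumes}
\e^{-m}|\hat K|=b_{m}\int_{K}\rho_{\delta}^{m},\qquad\e^{-m}|\hat W|\to b_{m}\int_{W}\rho^{m}.
\end{equation}

Let $P_{\e}(t)$ be the volume in \eqref{Steiner} for the free pairs of $\hat K$ in $\hat C$. Free normals only occur over points $x\in\Sigma$. Where $|z|<\e\rho_{\delta}(x)$, the only candidate is $(\nu,0)$, and it is free if $x\notin\del\Sigma$. At $z=\e\rho_{\delta}(x)e$, $|e|=1$, the normal vectors are
\[
(s\nu+s'\mu-\e^{2}uD\rho,\ \e ue),\qquad s,s',u\geq0,
\]
where $s'=0$ unless $x\in\del\Sigma$.

Over $\del\Sigma$, a free vector of length at most $t$ has $u=O(1)$ and $s'=O(\e^{2})$. These vectors contribute $O(\e^{m+2})$ to $P_{\e}(t)$. Over the other points of $\Sigma$, up to a null set, the vector is free precisely if
\[
u(1+\e^{2}|D\rho|^{2})<s\,\del_{\nu}\rho.
\]
After division of the $z$-coordinate by $\e$, its endpoint is
\[
\big(x+s\nu-\e^{2}uD\rho,\ (\rho_{\delta}+u)e\big).
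\]
This injective parametrisation converges in $C^{1}$ as $\e\to0$, and its domain converges in measure. Adding the part with $|z|<\e\rho_{\delta}$, we obtain
\[
\e^{-m}P_{\e}(t)\to b_{m}\int_{\Sigma}\int_{0}^{t}(\rho_{\delta}+s\,\del_{\nu}\rho)^{m}\prod_{i=1}^{n}(1+s\kappa_{i})\,ds.
\]
Both sides are polynomials in $t$ of degree at most $d$, so the coefficients converge.

The principal curvatures of $\tilde\Sigma$ are the $\kappa_{i}$ and, with multiplicity $m$, $\del_{\nu}\rho/\rho$. Hence
\[
\lim_{\delta\to0}\lim_{\e\to0}\e^{-m}\cM_{k}(\hat K;\hat C)=\frac{b_{m}}{|\bbS^{m}|}\int_{\tilde\Sigma}H_{k}.
\]
The inequality follows from \eqref{Main-2} in $\R^{d}$ and \eqref{Volumes}. For $K=W$ all principal curvatures of $\tilde\Sigma$ equal one and $|\tilde\Sigma|=d|\tilde W|$, which gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Area}]
The set
\[
K'=\{x\in C\colon\ip xp\leq h_{K}(p)\ \text{ for all }p\in\cS_{0}\}
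\]
is a convex body containing $K$. Its support function agrees with $h_{K}$ on $\cS_{0}$. Both support functions vanish on the normals of $\del C$, since $0\in K\subset K'\subset C$. The surface area measure of $W$ is carried by these two sets of normals, and so
\begin{equation}\label{Area-1}
V(K',W[n])=V(K,W[n]).
\end{equation}

Since $K$ contains a neighbourhood of the vertex in $C$, and $\nu$ is nowhere a normal of $C$ at its base point, we have $\ip x\nu>0$ on $\Sigma$. The dilates of $\Sigma$ therefore foliate $C\setminus\{0\}$. Their unit normal field is tangent to $\del C$ and has non-negative divergence. Integration over $K'\setminus K$ gives
\begin{equation}\label{Area-2}
|\Sigma|\leq|\del K'\cap\inter C|\leq(n+1)V(K'[n],W).
\end{equation}
For the second inequality we used that $h_{W}\geq0$, and that at almost every point of $\del K'\cap\inter C$ the normal lies in $\cS_{0}$, where $h_{W}=1$.

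Finally \eqref{Main-1}, \eqref{Area-1}, fact (c) and \eqref{Area-2} yield
\begin{align*}
\int_{\Sigma}H_{n-1}&\geq(n+1)V(K',W[n])\\
&\geq(n+1)|W|^{\frac{n-1}n}V(K'[n],W)^{\frac1n}\geq|\cS_{0}|^{\frac{n-1}{n}}|\Sigma|^{\frac1n}.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} L.~Benatti, M.~Fogagnolo and L.~Mazzieri, \emph{Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature}, Anal. PDE \textbf{17} (2024).

\bibitem{Be} R.~Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019).

\bibitem{Br} S.~Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem{BHW} S.~Brendle, P.-K.~Hung and M.-T.~Wang, \emph{A Minkowski inequality for hypersurfaces in the anti-de Sitter-Schwarzschild manifold}, Comm. Pure Appl. Math. \textbf{69} (2016).

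\bibitem{CRS} X.~Cabr\'e, X.~Ros-Oton and J.~Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985).

\bibitem{CW} K.-S.~Chou and X.-J.~Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001).

\bibitem{Cr} C.~T.~Cruz, \emph{Capacity inequalities and rigidity of cornered/conical manifolds}, arXiv:1704.04306.

\bibitem{Ge} C.~Gerhardt, \emph{Curvature problems}, International Press, 2006.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gu} B.~Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. \textbf{163} (2014).

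\bibitem{GL} P.~Guan and J.~Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009).

\bibitem{HWYZ} Y.~Hu, Y.~Wei, B.~Yang and T.~Zhou, \emph{A complete family of Alexandrov-Fenchel inequalities for convex capillary hypersurfaces in the half-space}, arXiv:2209.12479.

\bibitem{LP} P.-L.~Lions and F.~Pacella, \emph{Isoperimetric inequalities for convex cones}, Proc. Amer. Math. Soc. \textbf{109} (1990).

\bibitem{LN} C.~H.~Lu and V.-D.~Nguyen, \emph{Degenerate complex Hessian equations on compact K\"ahler manifolds}, arXiv:1402.5147.

\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov-Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{Ma} T.~Marquardt, \emph{Inverse mean curvature flow for star-shaped hypersurfaces evolving in a cone}, J. Geom. Anal. \textbf{23} (2013).

\bibitem{MWWX} X.~Mei, G.~Wang, L.~Weng and C.~Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, arXiv:2408.13655.

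\bibitem{Sch} J.~Scheuer, \emph{Inverse curvature flows in Riemannian warped products}, J. Funct. Anal. \textbf{276} (2019).

\bibitem{SWX} J.~Scheuer, G.~Wang and C.~Xia, \emph{Alexandrov-Fenchel inequalities for convex hypersurfaces with free boundary in a ball}, arXiv:1811.05776.

\bibitem{Schn} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{WZ} Y.~Wei and X.~Zhang, \emph{Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\end{thebibliography}

\end{document}
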